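# Discrete Hausdorff Distances Under Translation in Every Dimension: Beating Brute Force for Additive First-Order Properties

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $T,P,Q\subset\mathbb Z^d$ have sizes $t,n,m$. The *discrete Hausdorff distance under translation* is the smallest $L_\infty$ Hausdorff distance between $P+\tau$ and $Q$ over $\tau\in T$. Trying every translation takes time $\tilde O(tn+m)$. Angrick, Buchin, Gokaj and Künnemann reduce the problem to 3SUM for $d\le3$ and leave higher dimensions open. The same obstacle arises for the class $\mathsf{FOP}_{\mathbb Z}$ of first-order properties of finite additive structures. We prove:

- For **every** constant $d$ and $\varepsilon>0$ there is a $\gamma>0$ such that the directed and undirected discrete distances can be computed deterministically in time $O(tn/\min(t,n)^\gamma)$, provided $m\le\min(t,n)^{1-\varepsilon}$.
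- **Every** $\mathsf{FOP}_{\mathbb Z}$ property with $k\ge5$ quantifiers can be decided in time $O(n^{k-1-\gamma})$ for some $\gamma>0$, whatever its quantifier pattern and number of inequalities. The general bound was $\tilde O(n^{k-1})$.
- In contrast, the continuous directed distance requires time $(nm)^{1-o(1)}$ already for $d=1$, under the Orthogonal Vectors Hypothesis. This is tight.

Both algorithms follow from one algebraic theorem. Take any constant number of $N\times N$ matrices, each given by at most $N^{1-\varepsilon}$ distinct rows and columns. Then their entrywise product can be summed in truly subquadratic time, even if their patterns of repeated rows and columns are unrelated.

## 1 Introduction

For finite sets $P,Q\subset\mathbb R^d$, the *directed* Hausdorff distance is $\delta_{\vec H}(P,Q)=\max_{p\in P}\min_{q\in Q}\|p-q\|_\infty$. The *undirected* distance is the larger of $\delta_{\vec H}(P,Q)$ and $\delta_{\vec H}(Q,P)$. To compare shapes, one minimizes the distance between $P+\tau$ and $Q$ over translations $\tau\in T$. Following Angrick, Buchin, Gokaj and Künnemann [4], we write **HuT** for the continuous problem $T=\mathbb R^d$ and **DiscHuT** for the problem in which a finite set $T$ is part of the input.

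The discrete problem matters beyond shape matching. Gokaj and Künnemann [10] introduced the class $\mathsf{FOP}_{\mathbb Z}$ of problems defined by quantifying over $k$ sets of $n$ integer vectors and testing a Boolean combination of linear inequalities. Range searching decides each of them in time $\tilde O(n^{k-1})$. They showed that faster algorithms for 3SUM and $k$-SUM speed up certain fragments, such as formulas with at most three inequalities. They also showed that DiscHuT and the verification of Pareto sums, in unrestricted constant dimension, are together complete for the whole class.

Two recent developments bear on these problems. First, Alman and Vassilevska Williams [3] solved 3SUM in truly subquadratic time. With the reduction of [4], this makes DiscHuT with $t=n=m$ truly subquadratic for $d\le3$. That reduction cuts the complement of a union of cubes into a near-linear number of disjoint boxes, which is impossible for $d\ge4$. Second, the Hyperclique Hypothesis was refuted [2, 7, 9]. This speeds up a special high-dimensional case, in which all constraints are coordinate projections of one common grid. General point sets have no such grid.

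### 1.1 Our Results

> **Question 1:** *Can brute force be beaten for DiscHuT in high dimension, and for additive properties with many inequalities?*

Our main result is an algorithm that is subquadratic in every constant dimension (Theorem 3.10). It receives two lists $A,B$ of $N$ points and a union $U$ of at most $N^{1-\varepsilon}$ boxes, which may overlap arbitrarily. For each $a\in A$, it counts the points $b\in B$ with $a+b\in U$, in total time $O(N^{2-\gamma})$. Decomposing $U$ into disjoint boxes achieves this only for $N^{O(1/d)}$ boxes.

| Problem | Previous general bound | This paper |
|---|---|---|
| DiscHuT, any $d$, $t=n$, $m\le n^{1-\varepsilon}$ | $\tilde O(n^2)$ | $O(n^{2-\gamma})$, Cor. 3.11 |
| $\mathsf{FOP}_{\mathbb Z}$, $k\ge5$ quantifiers | $\tilde O(n^{k-1})$ | $O(n^{k-1-\gamma})$, Thm. 4.2 |
| $\mathsf{FOP}_{\mathbb Z}$, $k\ge3$, last set of size $n^{1-\varepsilon}$ | $\tilde O(n^{k-1})$ | $O(n^{k-1-\gamma})$, Thm. 4.2 |

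These results do not answer Question 1 completely. The balanced case $t=n=m$ of DiscHuT for $d\ge4$ remains open, as do formulas with three or four quantifiers over sets of equal size. The constants $\gamma$ are very small.

**On the technique.** Hashing turns the condition $a+b\in U$ into a constant-degree polynomial in matrices with few distinct rows and columns. Theorem 3.2 sums any product of such matrices in subquadratic time.

Its proof builds on an idea from Fischer's hyperclique algorithm [9]. There, a product of two arrays is traded for reindexed products plus a symmetric remainder, and the remainder is computed by fast matrix multiplication. Our form of this identity recovers one term from a sum over an orbit, in the spirit of a protocol of Pudlák, Rödl and Sgall [12].

The new difficulty is that each factor has its own coordinate system. We therefore use reindexings that move only rows or only columns. The remainder is then compressed on one side, and it can be paired with the next factor compressed on the other. In the reindexed products, we first move all structure to the rows. This frees us to relabel the columns to suit the next factor.

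> **Question 2:** *Is directed HuT on the line also truly subquadratic?*

**On discrete vs. continuous.** The evidence against this in [4] was a reduction from MaxConv LowerBound. That problem also reduces to one-dimensional DiscHuT [4], so it is now truly subquadratic. We give a tight lower bound from Orthogonal Vectors instead (Theorem 4.1). Such a bound was known in the plane [6]. It conditionally separates the continuous problem from the discrete one already for $d=1$.

## 2 Preliminaries

We use a Word RAM, and all input numbers are polynomially bounded integers. Our exponents do not depend on the degree of that polynomial. The notation $\tilde O$ hides polylogarithmic factors, and $[E]\in\{0,1\}$ indicates a statement $E$. A *box* is a product of finite integer intervals. A *list* may contain repetitions.

**Definition 2.1 (HuT and DiscHuT).** Given $P$, $Q$ and $\delta>0$, decide whether $\delta_{\vec H}(P+\tau,Q)\le\delta$ for some $\tau\in T$. In HuT, $T=\mathbb R^d$. In DiscHuT, $T\subset\mathbb Z^d$ is given. The undirected versions use the undirected distance.

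**Definition 2.2 ($\mathsf{FOP}_{\mathbb Z}$ [10]).** A problem with $k$ quantifiers is specified by a fixed formula
$$\mathsf Q_1x_1\in A_1\ \cdots\ \mathsf Q_kx_k\in A_k:\ \varphi,\qquad \mathsf Q_i\in\{\exists,\forall\}.$$
Here $\varphi$ is a Boolean combination of linear inequalities with integer coefficients in the entries of the $x_i$ and some free variables. The input consists of values for the free variables and nonempty sets $A_i$ of at most $n$ integer vectors of constant dimension.

**Definition 2.3 (Orthogonal Vectors Hypothesis, OVH; see [1]).** For no $\varepsilon>0$ can one decide in time $O(N^{2-\varepsilon}\operatorname{poly}(D))$ whether two sets of $N$ vectors in $\{0,1\}^D$ contain an orthogonal pair, one vector from each set.

A *program* is a straight-line program with operations $+,-,\times$. We use two classical results.

- **Strassen [13].** The product of two $2^\kappa\times2^\kappa$ matrices has an explicit program of size $O(7^\kappa)$.
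- **Baur and Strassen [5].** A program of size $\theta$ for a polynomial can be converted, in time $O(\theta)$, into a program of size $O(\theta)$ for all its first partial derivatives.

## 3 Complexity of Discrete HuT in Higher Dimensions

Section 3.1 proves the algebraic theorem. Section 3.2 reduces unions of boxes to it.

### 3.1 Summing Products of Tables

**Definition 3.1.** Let $A$ be a set of rows, $B$ a set of columns, and $s\ge1$. A matrix on $A\times B$ is

- *$s$-row-compressed* if it is given by a partition of $A$ into at most $|A|/s$ classes and one value for each pair of a class and a column;
- *$s$-column-compressed* if the same holds with rows and columns exchanged;
- an *$s$-table* if it is given by such partitions of both $A$ and $B$ and one value for each pair of classes.

Each representation has size $O(|A||B|/s)$, and a table can be rewritten in either compressed form in that time.

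We say that a sum has *cost* $O(\theta)$ if a program of size $O(\theta)$ computes it from the stored values, and this program can be constructed from the partitions in time $\theta\cdot\operatorname{polylog}(|A||B|)$.

**Theorem 3.2.** *For every $h\ge0$ there is a $\gamma_h\in(0,1]$ with the following property. Let $R$ be $s$-row-compressed, let $C$ be $s$-column-compressed, and let $M_1,\dots,M_h$ be $s$-tables, all with arbitrary partitions. Then*
$$\sum_{z\in A\times B}R(z)\,C(z)\,M_1(z)\cdots M_h(z)\tag{1}$$
*has cost $O(|A||B|\,s^{-\gamma_h})$.*

We use induction on $h$. For $h=0$, let $\alpha$ range over the row classes of $R$ and $\beta$ over the column classes of $C$. Then (1) equals
$$\sum_{\alpha,\beta}\Big(\sum_{b\in\beta}R(\alpha,b)\Big)\Big(\sum_{a\in\alpha}C(a,\beta)\Big),$$
which has cost $O(|A||B|/s)$. So $\gamma_0=1$.

For the rest of this subsection, fix $h\ge1$ and assume the theorem for $h-1$. We introduce an intermediate problem in which $C$ may be constant in other directions.

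**Definition 3.3 (Framed instance).** Let $V=\mathbb F_2^\ell$, $A=A_0\times V\times V$ and $B=B_0\times V$. Write a position in $A\times B$ as $z=(a_0,u,x;\,b_0,y)$. For $v\in V$ and $e=(e_1,e_2)\in\{(1,0),(1,1),(0,1)\}$, put
$$z+\langle v\rangle=(a_0,u+v,x;\,b_0,y),\qquad z+ev=(a_0,u,x+e_1v;\,b_0,y+e_2v).$$
A *framed instance* of *width* $\ell$ and *direction* $e$ asks for the sum (1), where $M_1,\dots,M_h$ are $2^\ell$-tables and
$$R(z+\langle v\rangle)=R(z),\qquad C(z+ev)=C(z)\qquad\text{for all }z,v.$$
The matrices $R$ and $C$ are stored with one value per orbit of the respective shifts. The instance is *aligned* if the column class of $(b_0,y)$ in $M_h$ does not depend on $y$.

Call a family of framed instances *easy* if its members have cost $O(|A||B|2^{-\gamma\ell})$ for some constant $\gamma>0$.

**Lemma 3.4.** *Aligned instances of direction $(0,1)$ are easy.*

*Proof.* Neither $C$ nor $M_h$ depends on $y$. Their entrywise product is therefore $2^\ell$-column-compressed, and it is computed with $|A||B|/2^\ell$ multiplications. Since $R$ is $2^\ell$-row-compressed, the theorem for $h-1$ applies. ∎

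**Lemma 3.5.** *If aligned instances of direction $(1,0)$ are easy, then all instances of direction $(1,0)$ are easy.*

*Proof.* In this direction, the invariances of $R$ and $C$ move only the row. They survive any relabeling of the columns.

Pad each column class of $M_h$ to a multiple of $2^\ell$ columns. A new column copies a column of its class in all tables and has $R=C=0$. There are at most $|B|/2^\ell$ classes, so $|B|$ at most doubles, and the sum is unchanged. Cut each class into blocks of size $2^\ell$. Let $b_0$ name the block and $y$ the position in it. The resulting instance is aligned. ∎

The next lemma changes the direction and is the core of the proof.

**Lemma 3.6.** *Let $\{e,e'\}$ be $\{(0,1),(1,1)\}$ or $\{(1,0),(1,1)\}$. If instances of direction $e'$ are easy, then so are instances of direction $e$. The same implication holds for aligned instances.*

*Proof.* Let $\gamma'\in(0,1]$ be the constant for direction $e'$, and consider an instance of direction $e$. We may assume that $\ell$ exceeds a large constant, since otherwise direct summation suffices. Put
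$$L=\lfloor\ell/2\rfloor,\qquad \kappa=\lfloor\gamma'\ell/20\rfloor,$$
and fix disjoint sets $I,I',I''\subseteq\{1,\dots,\ell\}$ of sizes $L,\kappa,\kappa$.

Choose a linear map $\Gamma:\mathbb F_2^{I'}\to\mathbb F_2^{I}$ such that, for every $g\ne0$, the support $J_g$ of $\Gamma(g)$ has size at least $L/4$. To do so, pick the images of the basis vectors one at a time, each at Hamming distance at least $L/4$ from the span of the earlier ones. This is possible because a ball of radius $L/4$ has at most $2^{0.82L}$ points and $\kappa\le0.11L$. Exhaustive search takes time $\tilde O(2^\ell)$, which is negligible as $|A||B|\ge8^\ell$.

For $g\in\mathbb F_2^{I'}$, define a permutation $\sigma_g$ of the positions.

- **Row case, $\{e,e'\}=\{(0,1),(1,1)\}$.** Add $y_i$ to $x_i$ for every $i\in J_g$, and add $g$ to $x_{I'}$.
- **Column case, $\{e,e'\}=\{(1,0),(1,1)\}$.** Add $x_i$ to $y_i$ for every $i\in J_g$, and add $g$ to $y_{I'}$.

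Linearity of $\Gamma$ gives $\sigma_g\sigma_{g'}=\sigma_{g+g'}$. Each orbit has $2^\kappa$ positions. Exactly one of them has $x_{I'}=0$ in the row case, or $y_{I'}=0$ in the column case. Call it the *representative*.

The matrix
$$S(z)=\sum_gR(\sigma_gz)\,C(\sigma_gz)$$
is constant on orbits, and
$$R(z)C(z)=S(z)-\sum_{g\ne0}R(\sigma_gz)\,C(\sigma_gz).\tag{2}$$
Substitute (2) into (1). The tables are still evaluated at $z$. We bound three costs.

*The terms with $g\ne0$.* The matrix $R\circ\sigma_g$ is still independent of $u$. For $v$ supported on $J_g$, we have
$$\sigma_g(z+e'v)=\sigma_g(z)+ev.$$
Hence $C\circ\sigma_g$ is invariant under $z\mapsto z+e'v$. Keep the coordinates of $u,x,y$ indexed by $J_g$, and absorb the others into $a_0$ and $b_0$. This gives an instance of direction $e'$ and width $|J_g|\ge L/4$. It is aligned if the original instance was. All these terms together, including setting up their arrays, have cost
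$$O\big(2^\kappa|A||B|\,2^{-\gamma'\ell/8}\big)=O(|A||B|\,2^{-\kappa}).$$

*Computing $S$.* It suffices to compute $S$ at the $|A||B|/2^\kappa$ representatives. Let $v,w\in V$ be supported on $I''$. The shifts $z\mapsto z+\langle v\rangle+ew$ commute with every $\sigma_g$ and partition the representatives into $|A||B|/8^\kappa$ sets of size $4^\kappa$. On the set containing $z$, the two invariances give
$$S(z+\langle v\rangle+ew)=\sum_gR(\sigma_gz+ew)\;C(\sigma_gz+\langle v\rangle).$$
This is the product of a $2^\kappa\times2^\kappa$ matrix indexed by $(w,g)$ and one indexed by $(g,v)$. With Strassen's algorithm, the total cost is $O(|A||B|(7/8)^\kappa)$.

*Summing $S\,M_1\cdots M_h$.* In the row case, split $B$ by the value of $y_I$ into $2^L$ parts $B'$ of equal size. On $A\times B'$, each $\sigma_g$ fixes the column and permutes the rows in a way that does not depend on the column. So $S$ is $2^\kappa$-row-compressed there.

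Each table has at most $|B|/2^\ell\le|B'|/2^\kappa$ column classes, so its restriction to $A\times B'$ is a $2^\kappa$-table. Apply the theorem for $h-1$, with $S$ as the row-compressed matrix and $M_h$ as the column-compressed matrix. Summed over all parts, the cost is $O(|A||B|2^{-\gamma_{h-1}\kappa})$.

In the column case, split $A$ by $x_I$ instead. Then $S$ is column-compressed on each part, and $M_h$ serves as the row-compressed matrix. The bound is the same.

Since $7/8<2^{-1/6}$, direction $e$ is easy with $\gamma=\frac{\gamma'}{20}\min(\frac16,\gamma_{h-1})$. ∎

*Proof of Theorem 3.2.* By Lemma 3.4, aligned instances of direction $(0,1)$ are easy. Two applications of Lemma 3.6 show the same for aligned instances of directions $(1,1)$ and $(1,0)$. By Lemma 3.5, all instances of direction $(1,0)$ are easy. Two more applications of Lemma 3.6 extend this to all instances of directions $(1,1)$ and $(0,1)$.

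Now take an instance of the theorem and put $\ell=\lfloor\frac12\log_2s\rfloor$. Pad each row class of $R$ to a multiple of $4^\ell$, using copies of one of its rows on which $C$ is set to zero. Pad each column class of $C$ to a multiple of $2^\ell$, using copies of one of its columns on which $R$ is set to zero. The sum is unchanged, and $|A|$ and $|B|$ at most double.

Cut the row classes into blocks indexed by $(u,x)$ and the column classes into blocks indexed by $y$. This is a framed instance of direction $(0,1)$ with $2^\ell=\Theta(\sqrt s)$, so it has the required cost. ∎

The proof gives $\gamma_h=\Omega(\gamma_{h-1}^5)$, and hence $\gamma_h\ge2^{-O(5^h)}$.

### 3.2 From Unions of Boxes to Tables

Fix $d\ge1$ and $\varepsilon\in(0,1)$, and put $\eta=\varepsilon/(d+3)$. Let $A,B$ be lists of $N$ points in $\mathbb Z^d$, with $N$ sufficiently large. Let $U$ be a union of at most $N^{1-\varepsilon}$ boxes.

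The reduction has three steps. We cover $U$ by constantly many families of disjoint boxes, replace each family by membership tests for sums of integers, and replace each test by tables.

#### Step 1: Constantly many disjoint families

**Lemma 3.7.** *In time $\tilde O(N)$ we can write $U=U_1\cup\dots\cup U_\Lambda$, where $\Lambda$ depends only on $d$ and $\varepsilon$, and each $U_\lambda$ is a disjoint union of $O(N^{1-3\eta})$ boxes.*

*Proof.* On each axis, the box boundaries cut the relevant range into at most $2N^{1-\varepsilon}\le N$ elementary intervals. Build a tree on them with degree $\lceil N^\eta\rceil$ and height $H=\lceil1/\eta\rceil$. Each side of a box is a union of $O(N^\eta)$ node intervals. Hence $U$ is a union of $O(N^{1-\varepsilon+d\eta})=O(N^{1-3\eta})$ products of node intervals.

Group these products by their $d$-tuples of tree levels and delete duplicates. There are at most $(H+1)^d$ groups, and distinct products in one group are disjoint. ∎

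#### Step 2: From disjoint boxes to membership tests

This step is a version of the standard conversion of inequalities into equalities [14, 10].

**Lemma 3.8.** *For each $\lambda$, the matrix $[a+b\in U_\lambda]$ is a sum of $O(\log^dN)$ matrices $[f(a)+f(b)\in K]$. Here $f$ takes polynomially bounded integer values, and $K$ is a set of $O(N^{1-3\eta})$ such integers. All of them can be computed in time $\tilde O(N)$.*

*Proof.* First let $a,b$ be integers and let $E$ be a side of a box. Put
$$w_j=\lfloor a/2^j\rfloor+\lfloor b/2^j\rfloor,\qquad W_j(w)=[\,w2^j,\ w2^j+2^{j+1}-2\,].$$
The interval $W_j(w_j)$ is the sum of the dyadic intervals of size $2^j$ containing $a$ and $b$. Thus
$$\{a+b\}=W_0(w_0)\subseteq W_1(w_1)\subseteq\cdots,$$
and these intervals are longer than $E$ after $O(\log N)$ steps. So $a+b\in E$ if and only if, for some $j$, the pair $(w_j,w_{j+1})$ lies in
$$K_j(E)=\{(w,w'):W_j(w)\subseteq E\cap W_{j+1}(w'),\ \ W_{j+1}(w')\not\subseteq E\}.$$
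This $j$ is unique. The set $K_j(E)$ has constant size: $W_{j+1}(w')$ must contain an endpoint of $E$, and each $w'$ leaves at most three choices of $w$.

In $d$ dimensions, fix a tuple $(j_1,\dots,j_d)$. Map a point $a$ to the vector in $\mathbb Z^{2d}$ with entries $\lfloor a_i/2^{j_i}\rfloor$ and $\lfloor a_i/2^{j_i+1}\rfloor$. Test whether the vectors of $a$ and $b$ sum to an element of $\prod_iK_{j_i}(E_i)$ for some box $\prod_iE_i$ of $U_\lambda$.

The boxes are disjoint. Therefore exactly one tuple passes if $a+b\in U_\lambda$, and none passes otherwise. Finally, encode the vectors as integers in a sufficiently large, polynomially bounded base. This encoding is linear and is injective on the relevant range. ∎

#### Step 3: From membership tests to tables

We choose hash primes greedily, a standard derandomization used for example by Chan and Lewenstein [8].

**Lemma 3.9.** *Each matrix $[f(a)+f(b)\in K]$ from Lemma 3.8 is a sum of $O(\log N)$ entrywise products of $r=\lceil5/\eta\rceil$ many $(N^\eta/4)$-tables with values in $\{0,1\}$. They can be computed deterministically in time $\tilde O(N^{2-2\eta})$.*

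*Proof.* Let $N^\eta\le X\le N$. There are $\Omega(X/\log N)$ primes in $[X,2X]$, and only $O(1)$ of them divide a given nonzero, polynomially bounded integer. By averaging:

$(*)$ For any collection of pairs of distinct, polynomially bounded integers, there is a prime in $[X,2X]$ modulo which only an $O(\log N/X)$ fraction of the pairs are congruent.

Apply $(*)$ to the pairs in $K$ with $X=N^{1-2\eta}$. Some prime leaves at most $|K|/4$ congruent pairs, so at least half of the elements have a residue of their own. Remove these elements and repeat. We obtain a partition of $K$ into $O(\log N)$ sets $K_j$, with primes $p_j\le2N^{1-2\eta}$, such that reduction modulo $p_j$ is injective on $K_j$. Trying all primes takes time $\tilde O(N^{2-5\eta})$.

Next let $Z=(K-f(A))\cup f(B)$, which has $O(N^{2-3\eta})$ elements. Choose primes $q_1,\dots,q_r\in[N^\eta,2N^\eta]$ in turn. Each is given by $(*)$, applied to the pairs of distinct elements of $Z$ that are congruent modulo all earlier $q_i$. Since
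$$|Z|^2\cdot O(\log N/N^\eta)^r<1,$$
no pair remains at the end. Each candidate prime is tested by sorting residue vectors, for a total time of $\tilde O(N^{2-2\eta})$.

We claim that
$$[f(a)+f(b)\in K_j]=\prod_{i=1}^r\big[\exists c\in K_j:\ f(a)+f(b)\equiv c\pmod{p_jq_i}\big].$$
If the left side is 1, then so is every factor. Conversely, suppose all factors are 1. Their witnesses agree modulo $p_j$, so they are the same element $c$. Then $c-f(a)$ and $f(b)$ are elements of $Z$ that are congruent modulo every $q_i$. Hence they are equal.

The $i$-th factor depends only on the residues of $f(a)$ and $f(b)$ modulo $p_jq_i\le4N^{1-\eta}$. It is therefore an $(N^\eta/4)$-table, and its $O(N^{2-2\eta})$ values can be filled in directly. Summing over $j$ proves the lemma. ∎

We now combine the three steps with Theorem 3.2.

**Theorem 3.10.** *For every $d\ge1$ and $\varepsilon\in(0,1)$ there is a $\gamma>0$ such that the following holds. Suppose we are given lists $A,B$ of $N$ points in $\mathbb Z^d$, a partition of $B$ into at most $N^{1-\varepsilon}$ groups, and at most $N^{1-\varepsilon}$ boxes with union $U$. Then the numbers*
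$$|\{b\in G:a+b\in U\}|,\qquad\text{for all }a\in A\text{ and all groups }G,$$
*can be computed deterministically in time $O(N^{2-\gamma})$.*

*Proof.* By Lemma 3.7,
$$[a+b\in U]=1-\prod_{\lambda=1}^\Lambda\big(1-[a+b\in U_\lambda]\big).$$
Substitute Lemmas 3.8 and 3.9 and expand. Since $\Lambda$ is constant, we obtain a signed sum of polylogarithmically many products of at most $h=\Lambda r$ tables, with $s=N^\eta/4$. Pad shorter products with all-ones tables.

For one product, apply Theorem 3.2 with $R=1$ and $C(a,b)=\xi_{a,G}$, where $G$ is the group of $b$ and the $\xi_{a,G}$ are variables. The resulting program has size $O(N^{2-\eta\gamma_h})$ and computes
$$\sum_{a,G}\xi_{a,G}\sum_{b\in G}M_1(a,b)\cdots M_h(a,b).$$
The inner sums are its derivatives with respect to the $\xi_{a,G}$. By Baur and Strassen, we obtain all of them at the same asymptotic cost. They lie in $[0,N]$, so the program may be evaluated modulo $N+1$.

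Adding the results with their signs gives the required numbers in time $\tilde O(N^{2-\eta\gamma_h})$. Any $\gamma<\eta\gamma_h$ works. ∎

**Corollary 3.11.** *For every $d\ge1$ and $\varepsilon\in(0,1)$ there is a $\gamma>0$ such that directed and undirected DiscHuT with $m\le\min(t,n)^{1-\varepsilon}$ can be solved deterministically in time $O(tn/\min(t,n)^\gamma)$. The optimal distance can be computed within the same bound.*

*Proof.* We may assume that $\delta$ is a polynomially bounded integer. Let $U=Q+[-\delta,\delta]^d$ and $N=\min(t,n)$. Cut $T$ and $P$ into lists of length $N$, filling the last lists with repetitions. Apply Theorem 3.10 to each of the $O(tn/N^2)$ pairs of lists, with a single group. A translation $\tau$ satisfies $\delta_{\vec H}(P+\tau,Q)\le\delta$ exactly when all its counts equal $N$.

For the undirected problem, we also test $\delta_{\vec H}(Q,P+\tau)\le\delta$ for every $\tau$, using a range tree on $P$. This takes time $\tilde O(n+tm)=\tilde O(tn/N^\varepsilon)$.

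Binary search over integers $\delta\ge0$ finds the optimum. Decreasing $\gamma$ absorbs the logarithmic factors. ∎

## 4 Connections to Additive Problems

We first show that the continuous problem on the line, unlike its discrete counterpart, is hard under OVH. We then apply Theorem 3.10 to $\mathsf{FOP}_{\mathbb Z}$.

### 4.1 A Tight Lower Bound for $d=1$

Bringmann and Nusser [6] use the two coordinates of a planar translation to select two vectors. We use the two digits of a single number.

**Theorem 4.1.** *Let $\lambda,\varepsilon>0$ and $m=\Theta(n^\lambda)$. Under OVH, directed HuT on the line with $|P|\le n$ and $|Q|\le m$ has no $O((nm)^{1-\varepsilon})$-time algorithm.*

*Proof.* Take vectors $u_0,\dots,u_{\mu-1}$ and $v_0,\dots,v_{\nu-1}$ in $\{0,1\}^D$. By repeating vectors, assume that $\nu\ge4$ is even. Put $\delta=\nu/2-1$, and say that $q$ *covers* the interval $[q-\delta,q+\delta]$.

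For $j=1,\dots,D$, define
$$P_j=\{-k:v_k[j]=1\},\qquad Q_j=\{i\nu+\nu/2:-1\le i<\mu\}\cup\{i\nu:u_i[j]=0\}.$$
The integers covered by $Q_j$ are exactly the non-multiples of $\nu$ in $(-\nu,\mu\nu)$ and the multiples $i\nu$ with $u_i[j]=0$.

Let $\tau=i\nu+k$ with $0\le i<\mu$ and $0\le k<\nu$. Then $P_j+\tau\subset(-\nu,\mu\nu)$. This set contains a multiple of $\nu$ exactly when $v_k[j]=1$, and that multiple is $i\nu$. Thus
$$Q_j\text{ covers }P_j+\tau\iff u_i[j]\,v_k[j]=0.\tag{3}$$

To restrict the translation, let $P_0=P_{D+1}=\{0\}$ and
$$Q_0=Q_{D+1}=\{i\nu+\delta,\ i\nu+\delta+1:0\le i<\mu\}.$$
The integers covered by $Q_0$ are $0,\dots,\mu\nu-1$. With $W=4\mu\nu$, set
$$P=\bigcup_{j=0}^{D+1}(P_j+jW),\qquad Q=\bigcup_{j=0}^{D+1}(Q_j+jW).$$

The feasible translations form a finite union of closed intervals with integer endpoints, so it suffices to consider integers $\tau$. The leftmost and rightmost points of $P$ force $0\le\tau<\mu\nu$. For such $\tau$, the set $P_j+jW+\tau$ can only be covered by $Q_j+jW$. By (3), $\tau=i\nu+k$ is feasible exactly when $u_i$ and $v_k$ are orthogonal.

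We have $|P|=O(\nu D)$ and $|Q|=O(\mu D)$. Given two sets of $N$ vectors, split them into groups of sizes $\mu$ and $\nu$ with $\mu=\Theta(\nu^\lambda)$ and $\max(\mu,\nu)=\Theta(N)$. Applying the assumed algorithm to every pair of groups takes time $O(N^2(\mu\nu)^{-\varepsilon}\operatorname{poly}(D))$, which refutes OVH. ∎

This matches the $\tilde O(nm)$-time algorithm of Huttenlocher and Kedem [11].

### 4.2 Faster Algorithms for $\mathsf{FOP}_{\mathbb Z}$ Problems

**Theorem 4.2.** *Fix an $\mathsf{FOP}_{\mathbb Z}$ problem with $k$ quantifiers.*

1. *If $k\ge5$, it can be solved deterministically in time $O(n^{k-1-\gamma})$ for some $\gamma>0$.*
2. *If $k\ge3$, then for every $\varepsilon\in(0,1)$ the same holds on inputs with $|A_k|\le n^{1-\varepsilon}$, with $\gamma$ also depending on $\varepsilon$.*

*Proof.* By negating the formula if necessary, assume that $\mathsf Q_k=\exists$. By repeating elements, assume that $A_1,\dots,A_{k-1}$ are lists of length exactly $n$.

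Suppose $\varphi$ has $d$ inequalities. Put the terms involving $x_1,\dots,x_{k-1}$ on their left sides and all other terms on their right sides. The vector of left sides is
$$z=g_1(x_1)+\dots+g_{k-1}(x_{k-1})\in\mathbb Z^d$$
for fixed linear maps $g_i$. For each $x_k$, the vectors $z$ that satisfy $\varphi$ form a union of at most $2^d$ orthants, one for each satisfying truth assignment to the inequalities. Clip these to the polynomially bounded range of $z$. Then $\exists x_k:\varphi$ is equivalent to $z\in U$, where $U$ is a union of $O(|A_k|)$ boxes.

It suffices to compute, for each $(x_1,\dots,x_{k-2})$, the number of $x_{k-1}$ with $z\in U$. These counts evaluate $\mathsf Q_{k-1}$, and the remaining quantifiers take time $O(n^{k-2})$.

For (1), enumerate $x_1,\dots,x_{k-5}$. For each choice, form the lists
$$A=\Big(\sum_{i\le k-3}g_i(x_i)\Big)_{x_{k-4},\,x_{k-3}},\qquad B=\big(g_{k-2}(x_{k-2})+g_{k-1}(x_{k-1})\big)_{x_{k-2},\,x_{k-1}}.$$
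Both have length $N=n^2$. Group $B$ by $x_{k-2}$. There are $O(\sqrt N)$ groups and boxes, so Theorem 3.10 applies with $\varepsilon=1/3$ and returns the required counts. The total time is $O(n^{k-5}\cdot n^{4-2\gamma}+n^{k-2})$.

For (2), enumerate $x_1,\dots,x_{k-3}$. Let $A$ list $\sum_{i\le k-2}g_i(x_i)$ over all $x_{k-2}$, and let $B$ list $g_{k-1}(x_{k-1})$ over all $x_{k-1}$. Apply Theorem 3.10 with $N=n$, a single group, and $\varepsilon/2$ in place of $\varepsilon$. The total time is $O(n^{k-3}\cdot n^{2-\gamma}+n^{k-2})$. ∎

## 5 Open Questions

- Is DiscHuT with $t=n=m$ truly subquadratic for $d\ge4$? Lemma 3.9 needs a modulus larger than the number of boxes but polynomially smaller than the number of points, and no such modulus exists in the balanced case.
- Does Theorem 4.2(1) hold for $k=3$ and $k=4$? Our proof obtains compression by pairing up two quantifiers on each side of the matrix.
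- How large can $\gamma_h$ be in Theorem 3.2? Our bound is doubly exponentially small in $h$.

## References

[1] A. Abboud, K. Bringmann, H. Dell, J. Nederlof. More consequences of falsifying SETH and the orthogonal vectors conjecture. STOC 2018.

[2] J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

[3] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[4] S. Angrick, K. Buchin, G. Gokaj, M. Künnemann. Computing $L_\infty$ Hausdorff distances under translations: The interplay of dimensionality, symmetry and discreteness. arXiv:2603.08890, 2026.

[5] W. Baur, V. Strassen. The complexity of partial derivatives. Theoretical Computer Science 22, 1983.

[6] K. Bringmann, A. Nusser. Translating Hausdorff is hard: Fine-grained lower bounds for Hausdorff distance under translation. SoCG 2021.

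[7] T. M. Chan, R. Itakura, Z. Ma, Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.

[8] T. M. Chan, M. Lewenstein. Clustered integer 3SUM via additive combinatorics. STOC 2015.

[9] N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

[10] G. Gokaj, M. Künnemann. Completeness theorems for $k$-SUM and geometric friends: Deciding fragments of linear integer arithmetic. ITCS 2025.

[11] D. P. Huttenlocher, K. Kedem. Computing the minimum Hausdorff distance for point sets under translation. SoCG 1990.

[12] P. Pudlák, V. Rödl, J. Sgall. Boolean circuits, tensor ranks, and communication complexity. SIAM Journal on Computing 26, 1997.

[13] V. Strassen. Gaussian elimination is not optimal. Numerische Mathematik 13, 1969.

[14] V. Vassilevska Williams, R. Williams. Finding, minimizing, and counting weighted subgraphs. SIAM Journal on Computing 42, 2013.
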